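# Phonon scattering sets the phase lag of soliton ratchets as the damping vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak bi-harmonic force of frequencies $q\omega$ and $p\omega$ induces in symmetric systems a current $v\simeq B\epsilon_1^p\epsilon_2^q\cos(p\phi_1-q\phi_2+\theta_0)$. Symmetry arguments leave open whether $B\neq0$, and they assign the lag $\theta_0=\pm\pi/2$ to the limit of no damping. We examine both points for Klein–Gordon kinks with an even analytic potential, using the full field equation. We prove the formula with an error bound and show that $B\ne0$ at almost all dampings and frequencies, for all coprime $p,q$ with $p+q$ odd. For symmetric wells, the lag tends to $\pm\pi/2$ when $pq\omega$ lies below the phonon band. In an explicit window above this threshold, $B$ diverges as the inverse of the damping and $\sin^2\theta_0$ tends to the probability that the kink transmits a phonon. For $p=2$, $q=1$, every kink of this class, sine-Gordon and $\phi^4$ included, violates the rule $\theta_0\to\pm\pi/2$ on an interval of frequencies.

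---

Periodic forces of zero mean can sustain a drift. The effect has been measured for carriers in semiconductors [1], for atoms in optical lattices [2] and for fluxons in long Josephson junctions [3]. It is forbidden when the driven system has a symmetry that reverses the velocity [4]. The usual way to remove such symmetries is to apply the force

$$f(t)=\epsilon_1\cos(q\omega t+\phi_1)+\epsilon_2\cos(p\omega t+\phi_2),\tag{1}$$

with $p$ and $q$ coprime and $N=p+q$ odd.

Quintero, Cuesta and Alvarez-Nodarse [5] showed that if the current is an odd functional of $f$ with a Taylor expansion, its leading term is

$$B\epsilon_1^p\epsilon_2^q\cos(\theta+\theta_0),\qquad\theta=p\phi_1-q\phi_2.\tag{2}$$

From time reversal they deduced that $\theta_0=\pi/2$ (modulo $\pi$) in undamped systems, which they regard as limits of weakly damped ones. The theory has since been extended to all orders and any number of harmonics [6], and freed from the Taylor expansion [7]. It still allows $B=0$ [5,6], and hidden symmetries that suppress currents do exist [8]. Here we prove that $B$ is generically nonzero for kinks. We also show that their zero-damping lag obeys a scattering law, in which $\pi/2$ corresponds to perfect transmission.

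Existing formulas for the velocity of a kink treat it as a point particle [9] or as a particle of variable width [10]. They cover $q=1$ with $p=2$ or $4$, and they neglect phonons, although simulations show that phonons matter [9]. A current under time-symmetric driving at weak dissipation has been predicted for a quantum particle, by a different mechanism [11]. We borrow two ideas from other problems. One is the use of momentum balance to find the force of radiation on a kink [12]. The other is that the asymmetry of two-color photoionization measures the phase difference between even and odd continuum waves [13], an instance of Watson's theorem [14].

Consider, on the whole line,

$$u_{tt}+\gamma u_t-u_{xx}+U'(u)=f(t).\tag{3}$$

The potential $U$ is even, real analytic and positive on $(-a,a)$, with $U(a)=U'(a)=0$ and $U''(a)=1$. The static kink is the odd solution of $K'=\sqrt{2U(K)}$, and its mass is $M=\int K'^2dx$. For large $x$ it is a power series in $e^{-x}$, $K=a-ce^{-x}+\cdots$, with $c>0$. Small oscillations are governed by

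$$L=-\partial_x^2+1+W,\qquad W=U''(K)-1.$$

The spectrum of $L$ consists of the simple eigenvalue $0$ with eigenfunction $K'$, finitely many eigenvalues in $(0,1)$, and the phonon band $[1,\infty)$. Let $\mathcal T(k)$ be the transmission probability of $W$ at wave number $k$.

We call the wells *symmetric* if the odd derivatives of $U$ at $a$ vanish through order $N$. This holds for every $2a$-periodic $U$, such as the sine-Gordon and double sine-Gordon potentials. Set $\epsilon=\max(|\epsilon_1|,|\epsilon_2|)$, $\omega_1=1/(pq)$ and $\omega_2=1/(pq-\min(p,q))$. We shall prove four statements.

**(i)** Fix $\gamma,\omega>0$. There are constants $B\ge0$, $\theta_0$ and $C$ such that, for small $\epsilon$ and initial data near the kink at rest, any zero $X(t)$ of $u(\cdot,t)$ satisfies

$$\limsup_{t\to\infty}\left|\frac{X(t)}t-B\epsilon_1^p\epsilon_2^q\cos(\theta+\theta_0)\right|\le C\epsilon^{N+2}.\tag{4}$$

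Moreover, $B>0$ outside a closed set of measure zero in the $(\gamma,\omega)$ quadrant.

**(ii)** Let the wells be symmetric and let $\gamma\to0$. For all but isolated $\omega\in(0,\omega_1)$, $B$ has a finite positive limit and $\theta_0\to\pm\pi/2$. For all but isolated $\omega\in(\omega_1,\omega_2)$, $\gamma B$ has a finite positive limit, $\theta_0$ converges, and

$$\boxed{\ \lim_{\gamma\to0}\sin^2\theta_0=\mathcal T(k),\qquad k=\sqrt{(pq\omega)^2-1}.\ }\tag{5}$$

**(iii)** For symmetric wells, $\mathcal T(k)<1$ for all but isolated $k>0$, unless $U$ is the sine-Gordon potential up to a rescaling of $u$.

**(iv)** For $p=2$, $q=1$ and every $U$, there is an interval of frequencies on which $\theta_0$ has a limit other than $\pm\pi/2$ as $\gamma\to0$.

We first construct the coefficient in (2). Let $H_*^s=H^s(\mathbb R)\oplus\mathrm{span}\{1,\tanh x\}$ and $H_*=\bigcap_sH_*^s$. Nearness in (i) refers to $H_*^1\times H_*^0$. Write

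$$f=z_1e^{iq\omega t}+z_2e^{-ip\omega t}+\text{c.c.},\qquad z_1=\tfrac12\epsilon_1e^{i\phi_1},\quad z_2=\tfrac12\epsilon_2e^{-i\phi_2},$$

and look for a formal solution

$$u=\sum_\alpha z^\alpha e^{i\Omega_\alpha t}u_\alpha(x-vt),\qquad v=\sum_\alpha v_\alpha z^\alpha.\tag{6}$$

Here $z^\alpha$ is a monomial of degree $|\alpha|$ in $z_1,z_2,\bar z_1,\bar z_2$, and $\Omega_\alpha$ is the sum of the frequencies of its factors. We require $u_0=K$, $v_0=0$, and $v_\alpha=0$ unless $\Omega_\alpha=0$. Equation (3) becomes

$$(L-\Omega_\alpha^2+i\gamma\Omega_\alpha)u_\alpha-\gamma v_\alpha K'=S_\alpha,\tag{7}$$

where $S_\alpha$ is known from lower orders. If $\Omega_\alpha\ne0$, the operator is invertible on $H_*$. If $\Omega_\alpha=0$, solvability fixes $v_\alpha$, and $\int K'u_\alpha\,dx=0$ fixes $u_\alpha$. The coefficients are therefore unique, and they are real analytic in $\gamma,\omega>0$.

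Equation (3) is invariant under $u(x)\mapsto-u(-x)$, $f\mapsto-f$. Hence $u_\alpha$ is even for odd $|\alpha|$, while for even $|\alpha|$ it is odd and $v_\alpha=0$. A monomial of zero frequency is a power of $z_1^pz_2^q$, or of its conjugate, times powers of $|z_1|^2$ and $|z_2|^2$. So, with $\nu=(p,q)$ and $\zeta=v_\nu$,

$$v=2\,\mathrm{Re}(\zeta z_1^pz_2^q)+O(\epsilon^{N+2}),\qquad Be^{i\theta_0}=2^{1-N}\zeta.$$

The Supplementary Material shows that true solutions follow a truncation of (6), which gives (4). Convergence of the series is not needed.

Only divisors of $z_1^pz_2^q$ affect $\zeta$. From now on $\alpha=(\alpha_1,\alpha_2)\le\nu$ componentwise, and all other monomials are discarded. For $\alpha\ne0,\nu$ we have $\Omega_\alpha=(\alpha_1q-\alpha_2p)\omega\ne0$. The sources are $S_\alpha=1$ for $|\alpha|=1$, and otherwise

$$S_\alpha=-[z^\alpha]\sum_{j\ge2}\frac{U^{(j+1)}(K)}{j!}\Big(\sum_{\beta\ne0}z^\beta u_\beta\Big)^j,\tag{8}$$

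where $[z^\alpha]$ extracts a coefficient.

Multiplying (3) by $u_x$ and integrating gives the balance of the momentum $P=-\int u_tu_x\,dx$:

$$\dot P+\gamma P=\Lambda\equiv\big[U(u)-fu-\tfrac12u_t^2\big]_{x=-\infty}^{x=\infty}.\tag{9}$$

Since $\Omega_\nu=0$, the coefficient of $z^\nu$ in (9) is the exact identity

$$M\zeta=\sum_{\alpha+\beta=\nu}i\Omega_\alpha\int u_\alpha u_\beta'\,dx+\frac{\Lambda_\nu}{\gamma}.\tag{10}$$

The terms $\alpha=0,\nu$ vanish. If the wells are symmetric, the two ends of the line oscillate identically through order $N$, so $\Lambda=-2af$ and $\Lambda_\nu=0$.

To take $\gamma\to0$ in (10) we need the tails of $u_\alpha$. For $\alpha\neq0,\nu$, Eq. (7) has the form

$$(-\partial_x^2+W+\kappa^2)u=S,\qquad\kappa^2=1-\Omega^2+i\gamma\Omega,\quad\mathrm{Re}\,\kappa\ge0,$$

with $u$ and $S$ of the same parity. Write $u=u(\infty)\chi+\tilde u$, where $\chi=1$ for even functions and $\chi=\tanh x$ for odd ones. For $0<\mu<1$, let $\mathcal B_\mu$ be the space with norm $|u(\infty)|+\sup e^{\mu|x|}|\tilde u|$. It contains the functions $U^{(j)}(K)$ and is stable under products. We have $u(\infty)=S(\infty)/\kappa^2$, and $\tilde u$ solves the same equation with the decaying source

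$$F=S-u(\infty)(-\partial_x^2+W+\kappa^2)\chi.$$

We use two standard solutions of the homogeneous equation on $x\ge0$ [15]. The Jost solution is $J=e^{-\kappa x}[1+O(e^{-x})]$, and it is analytic in $\mathrm{Re}\,\kappa>-1/2$. The regular solution $R$ has $(R,R')=(1,0)$ at the origin in the even case and $(0,1)$ in the odd case. It is entire in $\kappa^2$ and real for real $\kappa^2$. It is $O(e^{x\,\mathrm{Re}\,\kappa})$, with an extra factor $1+x$ near $\kappa=0$.

The Wronskian $D=JR'-J'R$ equals $-J'(0)$ in the even case and $J(0)$ in the odd case. For $\mathrm{Re}\,\kappa\ge0$, $\kappa\ne0$, it vanishes only when $1-\kappa^2$ is an eigenvalue of $L$. In terms of these solutions,

$$\tilde u(x)=\frac1D\Big[J(x)\int_0^xRF\,dy+R(x)\int_x^\infty JF\,dy\Big].\tag{11}$$

If $\mathrm{Re}\,\kappa>\mu$, this formula defines a bounded map $S\mapsto u$ on $\mathcal B_\mu$, meromorphic in $\kappa$, with $u'=O(e^{-\mu x})$. The same kernel is bounded in the supremum norm. If instead $\mathrm{Re}\,\kappa<\mu$, we rearrange (11) as

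$$\tilde u=AJ+\int_x^\infty G(x,y)F(y)\,dy,\qquad A=\frac ID,\qquad I=\int_0^\infty RF\,dy.\tag{12}$$

Here $G(\cdot,y)$ is the homogeneous solution with value $0$ and slope $1$ at $x=y$. Gronwall's inequality gives $|G|+|G_x|\le Ce^{(y-x)\mathrm{Re}\,\kappa}$ for $0\le x\le y$. This bound is locally uniform in $\kappa\ne0$, even at zeros of $D$.

We call $\alpha$ a *closed channel* if $|\Omega_\alpha|<1$ and an *open channel* if $|\Omega_\alpha|>1$. We exclude the finitely many $\omega$ at which some $\Omega_\alpha^2$ equals $1$ or a positive eigenvalue of $L$.

Suppose first that $\omega<\omega_1$. All channels are closed. By induction, every $u_\alpha$ with $\alpha\ne\nu$ converges to a real function as $\gamma\to0$, in $\mathcal B_\mu$ for small $\mu$. The sum in (10) therefore tends to an imaginary number $M\zeta_0(\omega)$, which is meromorphic in $\omega$. For symmetric wells this proves the first half of (ii), provided $\zeta_0\not\equiv0$.

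Suppose next that $\alpha+\beta=\nu$, that $\Omega_\alpha=\Omega>1$, and that both sources converge in $\mathcal B_\mu$. Then $\kappa\to ik$ with $k=\sqrt{\Omega^2-1}$. By (12),

$$u_\alpha=u_\alpha(\infty)+A_\alpha e^{-\kappa x}+O(e^{-\mu x})\qquad(x\ge0),$$

uniformly in small $\gamma$, and this expansion can be differentiated. The same holds for $u_\beta$ with $\bar\kappa$ in place of $\kappa$. The two functions have opposite parities, so this pair contributes to (10)

$$2i\Omega\int_0^\infty(u_\alpha u_\beta'-u_\beta u_\alpha')\,dx=2i\Omega A_\alpha A_\beta\frac{\kappa-\bar\kappa}{\kappa+\bar\kappa}+O(1).$$

The constant parts multiply total derivatives and give only bounded terms. Since $2\,\mathrm{Re}\,\kappa\,\mathrm{Im}\,\kappa=\gamma\Omega$, the contribution multiplied by $\gamma$ tends to

$$-4k^2A_\alpha A_\beta.\tag{13}$$

This is the recoil from an even and an odd outgoing wave, which interfere differently on the two sides of the kink.

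For $\omega_1<\omega<\omega_2$, the only open channels are $(p,0)$ and $(0,q)$. If $\alpha_1<p$ and $\alpha_2<q$, then $u_\alpha$ is built from closed channels alone and has a real limit in $\mathcal B_\mu$. The same is true of the two open sources, so the limiting integrals $I_{p0}$ and $I_{0q}$ are real. The remaining $u_\alpha$ in the sum are closed channels with bounded sources, and they stay bounded.

Every pair in (10) other than the open one has a member with $\alpha_1<p$ and $\alpha_2<q$. Integrating by parts so that the derivative falls on this member shows that the pair contributes $O(1)$. For symmetric wells and even $p$ we conclude that

$$\lim_{\gamma\to0}\gamma M\zeta=\frac{4k^2I_{p0}I_{0q}}{J(0)\overline{J'(0)}},\qquad\kappa=ik.\tag{14}$$

For odd $p$ the denominator is conjugated.

The Wronskian of $J$ and $\bar J$ gives $\mathrm{Im}[J(0)\overline{J'(0)}]=k$. The Wronskian of $J(x)$ and $J(-x)$ gives $\mathcal T=k^2/|J(0)J'(0)|^2$. Thus the squared sine of the argument of (14) is $\mathcal T(k)$. This proves the second half of (ii), provided $I_{p0}$ and $I_{0q}$ have only isolated zeros.

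We now establish the nonvanishing claims, all of which follow from the limit $\omega\to0$. Put $\gamma=b\omega$, where either $b>0$, or $b=0$ and the wells are symmetric. In the second case we take $\zeta=\zeta_0$ and $u_\nu=0$, so that $P_\nu=0$ by the definition of $\zeta_0$. Rescale $z_j=\omega\hat z_j$ and $\tau=\omega t$. The coefficients $\Lambda_\alpha$ involve only the uniform oscillations at $x=\pm\infty$, so they stay bounded. Hence (9) gives, coefficient by coefficient in $\hat z$,

$$P\to P_*=-2a\Big(\frac{\hat z_1e^{iq\tau}}{b+iq}+\frac{\hat z_2e^{-ip\tau}}{b-ip}\Big).$$

Write the formal solution as $u=\psi(x-Z(t),t)$. The condition $\int K'\psi\,dx=0$ determines $Z$ order by order. The velocity $V=\dot Z$ has $z^\nu$ coefficient $\zeta$, and

$$\begin{gathered}(\omega\partial_\tau-V\partial_x)^2\psi+b\omega(\omega\partial_\tau-V\partial_x)\psi-\psi_{xx}+U'(\psi)=f,\\ P=V\int\psi_x^2\,dx-\omega\int\psi_\tau\psi_x\,dx.\end{gathered}\tag{15}$$

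Expand in $\hat z$, noting that $f=O(\omega)$. For $\alpha\ne\nu$, project the first equation orthogonally to $K'$. This removes $V_\alpha$ and gives $\psi_\alpha$ in terms of lower orders. The second equation gives $MV_\alpha=P_\alpha+{}$lower orders, including at $\alpha=\nu$. Since $L$ is invertible on the complement of $K'$, this finite recursion is continuous at $\omega=0$ in $H_*$.

At $\omega=0$ the unique solution of the recursion is the contracted kink, $\psi=K(x/\sqrt{1-V^2})$, with $V=P_*/\sqrt{M^2+P_*^2}$. We thus recover the relativistic particle of Refs. [5,9], and

$$\omega^N\zeta\to\binom{-1/2}{(N-1)/2}\binom Np\frac{(-2a/M)^N}{(b+iq)^p(b-ip)^q}\ne0.\tag{16}$$

With $b>0$, this shows that the analytic function $\zeta(\gamma,\omega)$ is not identically zero, which proves the last claim of (i). With $b=0$, it shows that $\zeta_0\not\equiv0$.

For the radiated amplitudes, keep $b=0$. Let $w_n=u_{(n,0)}$ with $\sigma=q\omega$ and $n\le p$, or $w_n=u_{(0,n)}$ with $\sigma=p\omega$ and $n\le q$. Attach the index $n$ to the quantities in (12), so that $\kappa_n=\sqrt{1-n^2\sigma^2}$. For $\omega<\omega_2$, the source $F_n$ belongs to $\mathcal B_\mu$ for every $\mu<\kappa_{n-1}$, and $\mathrm{Re}\,\kappa_n<\kappa_{n-1}$. Therefore $I_n$ converges and is meromorphic near the whole interval $(0,\omega_2)$, across the threshold. It suffices to prove that $A_n\ne0$ for small $\sigma$.

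By the preceding argument, the $z^\alpha$ coefficients of $\psi$ and $V$ are $O(\sigma^{-|\alpha|})$. Those of $Z$ are $O(\sigma^{-|\alpha|-1})$ for $\alpha\ne\nu$. After multiplication by $\sigma^{2|\alpha|}$, only the first-order displacement survives, and its coefficient is $2a/M$. Consequently

$$h_n\equiv\sigma^{2n}w_n\to\frac{(-2a/M)^n}{n!}K^{(n)}\quad\text{in }H_*.\tag{17}$$

We also have $h_n(\infty)=O(\sigma^{2n})$.

Assume inductively that $|\tilde h_j|\le Ce^{-\kappa_jx}$ for $j<n$ and $x\ge0$, uniformly in small $\sigma$. Then

$$\sigma^{2n}|F_n|\le C\big(e^{-3x/2}+\sigma^4e^{-\kappa_{n-1}x}\big).\tag{18}$$

For $n=1$ this holds because $F_1=-W/\kappa_1^2$, and $U'''(a)=0$ makes $W=O(e^{-2x})$. For $n\ge2$, split each factor in (8) into its constant and decaying parts. Terms with two or more decaying factors are $O(e^{-3x/2})$. A term with exactly one contains either $U'''(K)=O(e^{-x})$ or at least two constant factors, which supply $\sigma^4$. Terms with none, combined with the subtraction that defines $F_n$, are $O(\sigma^{2n}e^{-x})$.

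Since $\kappa_{n-1}-\kappa_n\ge\sigma^2/2$, Eqs. (12) and (18) give

$$|\tilde h_n-\sigma^{2n}A_nJ|\le Ce^{-\kappa_nx}\big(e^{-x/2}+\sigma^2\big).$$

Now $J(0)\to K'(0)/c>0$. Setting $x=0$ and using (17) shows that $\sigma^{2n}A_n$ is bounded, which closes the induction. Letting $\sigma\to0$ and then $x\to\infty$, and comparing with (17), we find

$$\sigma^{2n}A_n\to-\frac c{n!}\Big(\frac{2a}M\Big)^n\ne0.\tag{19}$$

This completes the proof of (ii).

For (iii), note that $\mathcal T$ is analytic for $k>0$. If the points where it equals $1$ accumulate, then $W$ is reflectionless. A rapidly decaying reflectionless potential satisfies $W=-4\sum_j\lambda_j\varphi_j^2$, where the $\varphi_j$ are the normalized bound states of $-\partial_x^2+W$, with energies $-\lambda_j^2$ and $\lambda_j>0$ [15,16]. Each $\varphi_j$ decays exactly like $e^{-\lambda_jx}$, and here $\lambda_j\le1$. Because $W=O(e^{-2x})$, only the zero mode can be present. Hence $W=-4K'^2/M$, that is, $U''=1-8U/M$. The solution is $U=(M/8)\{1-\cos[\sqrt{8/M}\,(u-a)]\}$, as claimed.

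For (iv), let $p=2$, $q=1$. If $U'''(a)=0$ and $U$ is not sine-Gordon, (ii) and (iii) provide an interval inside $(1/2,1)$. For sine-Gordon, the Supplementary Material shows that $\gamma\zeta$ has a limit with negative real part for every $\omega>1$.

There remains the case $U'''(a)\ne0$, which includes the $\phi^4$ model. Take $\omega<1/2$, so that the sum in (10) stays bounded, and write $u(\pm\infty,t)=\pm a+\xi_\pm$. At $\gamma=0$ the quadratic part $\xi_\pm^2/2-\dot\xi_\pm^2/2-f\xi_\pm$ has no $z^\nu$ term, because the first order of $\xi_\pm$ solves $\ddot\xi+\xi=f$. The cubic parts $\pm U'''(a)\xi_\pm^3/6$ then give

$$\lim_{\gamma\to0}\gamma M\zeta=\frac{U'''(a)}{(1-\omega^2)^2(1-4\omega^2)}.\tag{20}$$

This is real and nonzero. So $\theta_0\to0$ or $\pi$ for all but finitely many $\omega<1/2$, and (iv) is proved.

We can now see why time reversal does not decide the lag. Replacing $\gamma$ by $-\gamma$ conjugates the functions in (10), so the symmetry says only that $\zeta(-\gamma)=-\overline{\zeta(\gamma)}$. This forces $\theta_0=\pm\pi/2$ if $\zeta$ is continuous and nonzero at $\gamma=0$. But the recoil (13) and the pressure difference (20) are forces that survive without friction, and they make $\zeta$ diverge. The implication proved in Refs. [5,6] stands. Its hypothesis, that the current is odd under time reversal, is not inherited by the weak-damping limit.

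The departure can be as large as possible. If $L\varphi=\varphi$ has no nonzero bounded solution, then $J(0)J'(0)\ne0$ at $k=0$, and $\mathcal T(k)\to0$ as $k\to0$. By (5), the limiting lag then jumps at $\omega_1$ from $\pi/2$ to $0$ modulo $\pi$, the value usually associated with overdamped motion.

These results concern the infinite line, with amplitudes taken small at fixed $\gamma$, which is how $B$ and $\theta_0$ are defined. We do not claim that (4) is uniform in $\gamma$. For $\omega>\omega_2$ we have determined the zero-damping limit only in the sine-Gordon example.

Within its window, Eq. (5) relates a nonlinear effect of arbitrary order to a linear property of the kink. The integers $p$ and $q$ enter only through the frequency $pq\omega$, and the potential only through $\mathcal T$. Locating the phase at which a weakly damped kink stops therefore measures its transparency to phonons.

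**References**

[1] W. Schneider and K. Seeger, Appl. Phys. Lett. **8**, 133 (1966).

[2] M. Schiavoni, L. Sánchez-Palencia, F. Renzoni, and G. Grynberg, Phys. Rev. Lett. **90**, 094101 (2003).

[3] A. V. Ustinov, C. Coqui, A. Kemp, Y. Zolotaryuk, and M. Salerno, Phys. Rev. Lett. **93**, 087001 (2004).

[4] S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[5] N. R. Quintero, J. A. Cuesta, and R. Alvarez-Nodarse, Phys. Rev. E **81**, 030102(R) (2010); arXiv:0907.2029.

[6] J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. X **3**, 041014 (2013).

[7] J. Casado-Pascual, J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. E **91**, 022905 (2015).

[8] D. Cubero and F. Renzoni, Phys. Rev. Lett. **116**, 010602 (2016).

[9] M. Salerno and Y. Zolotaryuk, Phys. Rev. E **65**, 056603 (2002).

[10] L. Morales-Molina, N. R. Quintero, A. Sánchez, and F. G. Mertens, Chaos **16**, 013117 (2006).

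[11] S. Denisov, S. Kohler, and P. Hänggi, EPL **85**, 40003 (2009).

[12] P. Forgács, Á. Lukács, and T. Romańczukiewicz, Phys. Rev. D **77**, 125012 (2008).

[13] Y.-Y. Yin, C. Chen, D. S. Elliott, and A. V. Smith, Phys. Rev. Lett. **69**, 2353 (1992); Z.-M. Wang and D. S. Elliott, *ibid.* **87**, 173001 (2001).

[14] K. M. Watson, Phys. Rev. **88**, 1163 (1952).

[15] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[16] C. S. Gardner, J. M. Greene, M. D. Kruskal, and R. M. Miura, Commun. Pure Appl. Math. **27**, 97 (1974).

---

## Supplementary Material

We first solve the sine-Gordon example, $U=1+\cos u$, for $p=2$, $q=1$ and $\omega>1$. Write $T=\tanh x$. Then $M=8$, $W=-2\,\mathrm{sech}^2x$ and $U_3\equiv U'''(K)=2T\,\mathrm{sech}\,x$. The phonons are

$$g_k=(T-ik)e^{ikx}=o_k+ie_k,$$

with $o_k$ real and odd and $e_k$ real and even. The Jost solution is $J=g_{-k}/(1+ik)$. For an open channel of positive frequency, (12) becomes

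$$A=\frac{\int e_kF\,dx}{2k(1-ik)}\ \ \text{(even)},\qquad A=\frac{\int o_kF\,dx}{2ik(1-ik)}\ \ \text{(odd)},\tag{S1}$$

with integrals over the whole line. For negative frequency the denominators are conjugated.

Put $k=\sqrt{\omega^2-1}$ and $l=\sqrt{4\omega^2-1}$. The source of $\tilde u_{10}$ is $F=-2\,\mathrm{sech}^2x/k^2$. From $\int e^{ikx}\mathrm{sech}^2x\,dx=\pi k/\sinh(\pi k/2)$ we get $\int e_kF\,dx=\pi/\sinh(\pi k/2)$, and likewise for $u_{01}$. Thus

$$A_{10}=m_k(1+ik),\qquad A_{01}=m_l(1-il),\qquad m_k=\frac{\pi}{2k(1+k^2)\sinh(\pi k/2)}.$$

At $\gamma=0$ the imaginary parts of $u_{10}$ and $u_{01}$ are even homogeneous solutions. Their tails identify them as

$$\mathrm{Im}\,u_{10}=-m_ke_k,\qquad\mathrm{Im}\,u_{01}=m_le_l.\tag{S2}$$

The second-order sources are $S_{20}=-U_3u_{10}^2/2$ and $S_{11}=-U_3u_{10}u_{01}$. They converge in $\mathcal B_\mu$, because $U_3=O(e^{-|x|})$ and the first-order functions are bounded and converge locally uniformly. Equation (13) therefore applies to both pairs in (10), and gives

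$$\lim_{\gamma\to0}\gamma M\zeta=-i\Big[l\,m_l\int U_3o_lu_{10}^2\,dx-2k\,m_k\int U_3o_ku_{10}u_{01}\,dx\Big].$$

Let $y_1=\mathrm{Re}\,u_{10}$ and $y_2=\mathrm{Re}\,u_{01}$. By (S2), the real part of this limit is

$$-2m_km_l\int U_3y_1(l\,e_ko_l+k\,o_ke_l)\,dx+2k\,m_k^2\int U_3y_2o_ke_k\,dx.\tag{S3}$$

These integrals can be evaluated without knowing $y_1$ or $y_2$. Take two phonons with wave numbers $k_1,k_2$ and frequencies $\pm\sqrt{1+k_j^2}$ of either sign. Let $\Omega$ be the sum of the frequencies, $s=k_1+k_2$ and $\Delta=\Omega^2-s^2$, assumed nonzero. Then

$$(L-\Omega^2)\Big[\Big(\frac{is}\Delta-\frac T2\Big)e^{isx}\mathrm{sech}\,x\Big]=U_3g_{k_1}g_{k_2}.\tag{S4}$$

(A closed form of this kind for equal phonons appears in Ref. [12].) Indeed, after division by $e^{isx}\mathrm{sech}\,x$ the left side is

$$2T^3-2isT^2+(\Delta/2-2-2s^2/\Delta)\,T,$$

and the dispersion relation reduces the last coefficient to $-2k_1k_2$.

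Multiply (S4) by a bounded solution $y$ of $(L-\Omega^2)y=1$ and integrate. Using $\int e^{isx}\mathrm{sech}\,x\,dx=\pi\,\mathrm{sech}(\pi s/2)$, we obtain

$$\int U_3\,y\,g_{k_1}g_{k_2}\,dx=-\frac isH_\Omega(s),\qquad H_\Omega(s)=\frac{\pi s^2}2\Big(1+\frac2{s^2-\Omega^2}\Big)\mathrm{sech}\frac{\pi s}2.$$

We apply this with $(k_1,k_2,\Omega)=(\pm k,l,\omega)$ and $(k,k,2\omega)$, noting that $o_{-k}=o_k$ and $e_{-k}=-e_k$. Substitution in (S3), with $B\cos\theta_0=\mathrm{Re}\,\zeta/4$, yields

$$\lim_{\gamma\to0}32\gamma B\cos\theta_0=m_km_l\big[H_\omega(l+k)-H_\omega(l-k)\big]-\frac{\pi k^2m_k^2}{2\cosh\pi k}.\tag{S5}$$

Since $l^2=4k^2+3$, we have $l-k\ge3/2$. Also $l-k=3\omega^2/(l+k)>\omega$. The factor $1+2/(s^2-\omega^2)$ is positive and decreasing for $s>\omega$. The factor $s^2\mathrm{sech}(\pi s/2)$ decreases for $s\ge3/2$, because $(3\pi/4)\tanh(3\pi/4)>2$. Both terms of (S5) are therefore negative, and the limiting lag differs from $\pm\pi/2$ for every $\omega>1$.

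We finally prove (4), for general $U$ and fixed $\gamma,\omega>0$. Norms are taken in $H_*^1\times H_*^0$. The linearized equation $\eta_{tt}+\gamma\eta_t+L\eta=0$ conserves

$$\ell=\int K'(\eta_t+\gamma\eta)\,dx,$$

and its solutions with $\ell=0$ decay exponentially. To see this, note that $\eta(\pm\infty,t)$ are damped oscillators. After subtracting the corresponding combination of $1$ and $\tanh x$, we have an equation in $H^1\times L^2$ with an exponentially decaying source. The component orthogonal to $K'$ decays because $L$ is positive definite there. The remaining component decays because $\ell=0$ implies $\int K'\eta\,dx\propto e^{-\gamma t}$. Choose a multiple $t_*$ of $2\pi/\omega$ such that the linear propagator $\mathcal U$ over this time has norm at most $1/4$ on $\ker\ell$.

Truncating (6) at degree $N+1$ gives a smooth approximate solution with residual $O(\epsilon^{N+2})$ and velocity $\bar v=2\,\mathrm{Re}(\zeta z^\nu)$. Its Cauchy data are $\Psi=(K,0)+O(\epsilon)$ at $t=0$ and $\mathsf T_{\bar vt_*}\Psi$ at $t=t_*$, where $\mathsf T_d$ denotes translation by $d$.

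Consider true data $\Psi+\eta$ with $\ell(\eta)=0$ and $\|\eta\|\le\delta$. By Duhamel's formula and Gronwall's inequality, they evolve in time $t_*$ into $\mathsf T_{\bar vt_*}\Psi+\eta_*$, where

$$\eta_*=\mathcal U\eta+O(\rho),\qquad\rho=(\epsilon+\delta)\|\eta\|+\epsilon^{N+2}.$$

Write this state as $\mathsf T_{\bar vt_*+d}(\Psi+\eta_{\rm new})$, so that

$$\eta_{\rm new}=\mathsf T_{-d}\Psi-\Psi+\mathsf T_{-\bar vt_*-d}\,\eta_*.$$

In $\ell$ the translations can be moved onto the smooth function $K'$, which gives

$$\ell(\eta_{\rm new})=\gamma Md\,[1+O(\epsilon+\delta+|d|)]+O(\rho).$$

By continuity this vanishes for some $d=O(\rho)$. Small translations have norm close to $1$. Hence, for small $\delta$ and $\epsilon$,

$$\|\eta_{\rm new}\|\le\tfrac12\|\eta\|+C\epsilon^{N+2}\le\delta.$$

A similar translation brings any data near $(K,0)$ into the assumed form, and the step can be repeated indefinitely. The upper limits of $\|\eta\|$ and $|d|$ along the iteration are $O(\epsilon^{N+2})$. The solution remains uniformly close to a translate of $K$, so its zeros lie within a bounded distance of the accumulated shift. That shift grows by $\bar vt_*+d$ at each step, which proves (4).
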